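# A short proof of the classification of pure mapping class group fixed points in PU(2,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bronstein, Le Fils and Maret classified the representations of surface groups into PU(2,1) whose conjugacy class is fixed by the pure mapping class group. We give a short elementary proof of the whole classification, for every genus and every number of punctures. In genus zero we join two punctures when their monodromies do not commute. Each edge of this graph is disjoint from at most one other edge, so at most four punctures are non-central. In positive genus, two Dehn twists and a trace comparison produce both the Burau and the quaternionic examples.

## 1. Introduction

Let $S_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures. A representation $\rho:\pi_1S_{g,n}\to \mathrm{PU}(2,1)$ is a *fixed point* if the pure mapping class group $\mathrm{PMod}(S_{g,n})$ fixes its conjugacy class. It is *irreducible* if its image fixes no point of $\mathbb{CP}^2$.

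A puncture is *trivial* if its monodromy is $1$, and *central* if its monodromy commutes with the image of $\rho$. We write $\mathrm{Br}_n$ and $\mathrm{PBr}_n$ for the braid and pure braid groups. The classification involves four families.

**Pants-like.** These are the representations of $\pi_1S_{0,n}$ with at most three non-central punctures.

**Gassner type.** Let $\Pi=\pi_1S_{0,5}=\langle x_0,\dots,x_4\mid x_0\cdots x_4=1\rangle$, and let $\chi:\Pi\to \mathrm U(1)$ be a character with $\chi(x_0)\ne1$. The reduced Gassner representation is the projective action of $\mathrm{PMod}(S_{0,5})=\mathrm{PBr}_4/\text{centre}$ on $H^1(\Pi;\mathbb C_\chi)\cong\mathbb C^3$. Pushing the puncture $0$ embeds $\pi_1S_{0,4}$ in this group. A representation of $\pi_1S_{0,4}$ is of *Gassner type* if it has no trivial puncture and is the restriction of a reduced Gassner representation conjugated into $\mathrm{PU}(2,1)$.

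**Burau type.** Let $\pi_1S_{1,1}=\langle a,b\rangle$. The automorphisms

$$\tau_1:(a,b)\mapsto(a,ba),\qquad \tau_2:(a,b)\mapsto(ab^{-1},b),\qquad \tau_3:(a,b)\mapsto(a,ab)$$

are the Artin generators of $\mathrm{PMod}(S_{1,2})=\mathrm{Br}_4/\text{centre}$, and the point-pushing subgroup $\pi_1S_{1,1}$ consists of the inner automorphisms [DFG, FM]. For $|t|=1$, the reduced Burau representation sends $\tau_1,\tau_2,\tau_3$ to the projective classes of

$$\begin{pmatrix}-t&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad \begin{pmatrix}1&0&0\\t&-t&1\\0&0&1\end{pmatrix},\qquad \begin{pmatrix}1&0&0\\0&1&0\\0&t&-t\end{pmatrix}.\tag{1}$$

A representation of $\pi_1S_{1,1}$ is of *Burau type* if it is the restriction of a reduced Burau representation conjugated into $\mathrm{PU}(2,1)$.

**Quaternionic.** Use the Hermitian form $\mathrm{diag}(1,1,-1)$, and let

$$I=\begin{pmatrix}i&0&0\\0&-i&0\\0&0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&i&0\\i&0&0\\0&0&1\end{pmatrix}.$$

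These generate a quaternion group. A representation of $\pi_1S_{1,n}=\langle a,b,c_1,\dots,c_n\mid [a,b]c_1\cdots c_n=1\rangle$ is *quaternionic* if, up to conjugation, $\rho(a)=I$, $\rho(b)=J$ and every $\rho(c_j)$ is $1$ or $I^2$.

**Theorem** (Bronstein–Le Fils–Maret [BLM]). *A representation $\rho:\pi_1S_{g,n}\to\mathrm{PU}(2,1)$ is a fixed point if and only if one of the following holds.*

1. *$g=0$ and $\rho$ is pants-like.*
2. *$g=0$, exactly four punctures are non-trivial, and filling the others gives a representation of Gassner type.*
3. *$g=1$, exactly one puncture is non-trivial, and filling the others gives a representation of Burau type.*
4. *$g=1$, $n\ge1$, and $\rho$ is quaternionic.*
5. *$\rho$ is trivial.*

*Cases 2 and 3 are irreducible, and cases 4 and 5 are reducible. An irreducible pants-like representation has exactly three non-trivial punctures.*

This statement combines Theorems A–D of [BLM]. Their main result, Theorem A, is the irreducible case without trivial punctures.

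### Previous work

To my knowledge, [BLM] contains the only previous proof. It sorts the non-trivial elements of $\mathrm{PU}(2,1)$ into seven types and tabulates the intersections of centralizers for all 28 pairs of types. It then treats the four-punctured sphere case by case, separately for reducible and irreducible representations, and reaches general $n$ by several inductions. It also uses the rank-two classification from [BM]. The once-punctured torus is handled by the hyperelliptic involution in the irreducible case and by a further case analysis in the reducible case.

As [BLM] explain, the irreducible case of $S_{1,1}$ also follows from Formanek's classification of braid group representations [Fo], and was obtained independently by Falbel, Garden and Guilloux. Kasahara [Kas] showed that fixed points in $\mathrm{GL}_r(\mathbb C)$ are trivial when $g\ge3$ and $r\le\sqrt{2g}$.

### What is new

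The contribution is the proof. It needs no classification of isometries, no table of centralizers, no induction and no earlier classification theorem. Two arguments replace them.

- Proposition 4 uses the non-commutation graph to treat all punctured spheres at once, reducible and irreducible representations together.
- Proposition 7 treats all fixed points of the one-holed torus at once, by comparing the traces of two conjugate commuting matrices.

Several ideas are borrowed. Dehn twists are converted into centralizing elements in [BLM]; see [BGMW] for rank two. The use of conjugacy between non-separating curves, and the idea of cutting a torus along such a curve, come from [BLM]. Lemma 5 is a form of the classical rigidity of Pochhammer local systems (compare [Kat]), which [BLM] prove by computing minors. The cohomological model of the Gassner representation is as in [DM], and the matrix argument in Proposition 8 is standard (compare [Fo]). All of these steps are proved below.

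### Standard facts

We use Artin's formulas for the action of braids on a free group, and the following textbook facts [Bi, FM].

- $\mathrm{PBr}_n$ is the normal closure of $\sigma_1^2$ in $\mathrm{Br}_n$, and it surjects onto $\mathrm{PMod}(S_{0,n})$.
- By the Birman exact sequence, a representation of $\mathrm{PMod}(S_{g,n+1})$ restricts to a fixed point on the point-pushing subgroup $\pi_1S_{g,n}$.
- A fixed point remains one when we restrict it to a subsurface or add trivial punctures.
- For $g\ge1$, the group $\mathrm{PMod}(S_{g,n})$ is transitive on oriented non-separating simple closed curves and on embedded one-holed tori. Non-separating simple loops generate $\pi_1S_{g,n}$.

## 2. Linear algebra

Let $V=\mathbb C^3$ carry a Hermitian form $\langle\,,\rangle$ of signature $(2,1)$, linear in the first variable, and let $U=\mathrm U(2,1)$. Lines and planes are linear subspaces. The signature has the following consequences.

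**(S)** There is no totally isotropic plane. If $V$ is the orthogonal direct sum of three lines, these lines do not all lie in one $U$-orbit.

For $h\in U$, an eigenvector whose eigenvalue has modulus $1$ is orthogonal to all eigenvectors with other eigenvalues. A subgroup of $U$ without an invariant line has no invariant plane either, so Schur's lemma applies to it.

**Lemma 1.**

(a) *If $A,h\in U$ and $hAh^{-1}=\lambda A$, then $\lambda=1$. In particular, elements that commute in $\mathrm{PU}(2,1)$ have commuting lifts.*

(b) *An irreducible subgroup of $\mathrm{PU}(2,1)$ has trivial centralizer in $\mathrm{PU}(2,1)$, and its normalizer in $\mathrm{PGL}(V)$ lies in $\mathrm{PU}(2,1)$.*

*Proof.* (a) Determinants give $\lambda^3=1$. If $\lambda\ne1$, the eigenvalues of $A$ have the form $\alpha,\lambda\alpha,\lambda^2\alpha$, with $|\alpha|=1$. The eigenlines are then orthogonal and $h$ permutes them cyclically, contradicting (S).

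(b) The first claim follows from (a) and Schur's lemma. Let $H\subset U$ be the preimage of the subgroup, and let $P\in\mathrm{GL}(V)$ normalize it projectively. Determinants show that $PHP^{-1}\subset U$, so the form $\langle Px,Py\rangle$ is $H$-invariant. By Schur's lemma it is a real multiple of $\langle x,y\rangle$, and the signature forces the multiple to be positive. ∎

Call $R\in U$ a *reflection* if $R-\alpha$ has rank one for some scalar $\alpha$. This includes transvections. The *axis* of $R$ is the line $\ell=\mathrm{im}(R-\alpha)$.

The plane $\ker(R-\alpha)$ contains a non-isotropic vector, so $|\alpha|=1$, and unitarity shows that this plane is $\ell^\perp$. If $v$ spans $\ell$, then

$$R=\alpha+cP_v,\qquad\text{where } P_v(x)=\langle x,v\rangle v\text{ and }c\ne0.$$

Since $hP_vh^{-1}=P_{hv}$ for $h\in U$, the centralizer of $R$ in $U$ is

$$K(\ell)=\{h\in U:\ hv=\kappa v\text{ for some }|\kappa|=1\}.$$

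For non-isotropic $\ell$, this is the whole stabilizer of $\ell$. The eigenlines of $R$ are $\ell$ and the lines in $\ell^\perp$. Hence commuting reflections have equal or orthogonal axes. Reflections with the same axis commute.

**Lemma 2.**

(a) *If $\ell,m$ are distinct non-orthogonal lines, every non-scalar element of $K(\ell)\cap K(m)$ is a reflection with axis $(\ell+m)^\perp$.*

(b) *If $H\subset U$ is non-abelian, the non-scalar elements of $U$ commuting with $H$ are reflections, all with the same axis.*

*Proof.* (a) Such an element has eigenvalues of modulus $1$ on $\ell$ and on $m$. They are equal because the lines are not orthogonal. So the element is scalar on the plane $\ell+m$.

(b) If all eigenspaces of a matrix are lines, only polynomials in that matrix commute with it. So a non-scalar element commuting with $H$ has a two-dimensional eigenspace, and is a reflection.

It remains to show that $K(\ell)\cap K(m)$ is abelian when $\ell\neq m$. If the lines are not orthogonal, this follows from (a). If they are orthogonal, then by (S) one of them, say $\ell$, is non-isotropic. The group preserves $V=\ell\oplus\ell^\perp$. On the plane $\ell^\perp$ it commutes with the rank-one operator $P_v$, where $v$ spans $m$. It is therefore abelian. ∎

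**Lemma 3.** *Four reflections with scalar product generate an irreducible group if and only if any three of their axes span $V$.*

*Proof.* If three axes lie in a plane, the line orthogonal to it is preserved by three of the reflections, hence also by the fourth. Conversely, suppose that any three axes span $V$. A common eigenline would equal at most one axis and so be orthogonal to three of them, which is impossible. ∎

## 3. Genus zero: the non-commutation graph

Lift the images of standard generators of $\pi_1S_{0,n}$ to a tuple $\mathbf C=(C_1,\dots,C_n)$ in $U$ whose product is scalar. The braid group changes the standard generators by the moves

$$\sigma_i:(C_i,C_{i+1})\mapsto(C_iC_{i+1}C_i^{-1},\,C_i),\qquad \sigma_i^{-1}:(C_i,C_{i+1})\mapsto(C_{i+1},\,C_{i+1}^{-1}C_iC_{i+1}).$$

Each entry carries the label of its puncture, so these moves exchange two labels. The twist $\sigma_i^2$ conjugates $C_i$ and $C_{i+1}$ by $C_iC_{i+1}$ and leaves the other entries unchanged.

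A pure braid replaces each entry by a conjugate of itself. By Lemma 1(a), $\rho$ is therefore a fixed point exactly when every pure braid takes $\mathbf C$ to a simultaneous $U$-conjugate of $\mathbf C$. Since $\mathrm{PBr}_n$ is normal, this property passes to every tuple in the braid orbit.

**Proposition 4.** *Pants-like representations are fixed points. Every other fixed point of $S_{0,n}$ is irreducible and has exactly four non-trivial punctures, whose monodromies are reflections.*

*Proof.* Braids preserve the property of being pants-like, so for the first claim it suffices to consider $\sigma_1^2$. One of the lists $(C_1,C_2)$ and $(C_3,\dots,C_n)$ has at most one non-central entry, and $C_1C_2$ commutes with every entry of that list. Thus $\sigma_1^2$ either fixes $\mathbf C$ or conjugates it by $C_1C_2$.

Now let $\rho$ be a fixed point that is not pants-like. Let $\Gamma$ be the graph on the punctures in which two labels are joined when their entries do not commute. Its isolated vertices are the central punctures.

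**Step 1: braid moves do not change $\Gamma$.** The tuples $\sigma_i\mathbf C$ and $\sigma_i^{-1}\mathbf C$ differ by a pure braid. They are therefore conjugate and have the same graph. The first alters only the entry labelled $i+1$, and the second alters only the entry labelled $i$. So this graph agrees with $\Gamma$ on every pair other than $\{i,i+1\}$. It agrees on that pair too, because the group generated by those two entries is unchanged.

We may thus reorder the punctures freely.

**Step 2: each edge is disjoint from at most one other edge.** Suppose an edge $f$ occupies positions $i,i+1$. Choose $R_f\in U$ that conjugates $\mathbf C$ to $\sigma_i^2\mathbf C$. Then

$$R_f\text{ commutes with }C_k\iff k\notin f.\tag{2}$$

Suppose that distinct edges $f,f'$ are both disjoint from an edge $e$. They form a path or are disjoint, so we can reorder so that each occupies adjacent positions. The non-scalar elements $R_f$ and $R_{f'}$ commute with the two non-commuting entries of $e$. By Lemma 2(b) they have the same centralizer. Then (2) gives $f=f'$, a contradiction.

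**Step 3: exactly four vertices are not isolated, and they lie on a 4-cycle.** No vertex has degree one: since the product is scalar, an entry commuting with all entries but one commutes with that one too.

There are at least four non-isolated vertices. So the edges form neither a star nor a triangle, and hence two of them are disjoint. An edge at a fifth vertex would be disjoint from one of these two, contradicting Step 2. The non-isolated vertices thus form a graph on four vertices with all degrees at least two. Such a graph contains a 4-cycle.

Reorder and relabel so that $12,23,34,41$ are edges. The entries $C_5,\dots,C_n$ are central.

**Step 4: the four entries are reflections.** Take $R_{12}$ and $R_{23}$ as in Step 2, and put

$$R_{34}=R_{12}^{-1}C_1C_2,\qquad R_{41}=R_{23}^{-1}C_2C_3.$$

These also satisfy (2). Indeed, $R_{34}$ commutes with $C_1$ and $C_2$ by the definition of $R_{12}$. For $k\ge3$ it commutes with $C_k$ exactly when $C_1C_2$ does, and $C_1C_2$ equals $(C_3C_4)^{-1}$ up to a central factor. The same argument applies to $R_{41}$. Moreover, $R_{12}$ commutes with $C_1C_2$ and hence with $R_{34}$. Likewise $R_{23}$ commutes with $R_{41}$.

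By Lemma 2(b), applied to the opposite edge, each $R_f$ is a reflection. Its axis $\ell_f$ satisfies

$$C_k\in K(\ell_f)\iff k\notin f.\tag{3}$$

So the four axes are distinct, and consequently $\ell_{12}\perp\ell_{34}$ and $\ell_{23}\perp\ell_{41}$. These properties are invariant under the symmetries of the square.

The axes of adjacent edges are not orthogonal. Otherwise, by symmetry and (S), we may assume that $\ell_{23}\perp\ell_{34}$ with $\ell_{23}$ non-isotropic. Then $C_2$ preserves $\ell_{34}+\ell_{41}=\ell_{23}^\perp$. Hence $C_2\in K(\ell_{23})$, contradicting (3).

By Lemma 2(a), each $C_k$ with $k\le4$ is now a reflection whose axis $m_k$ is orthogonal to both lines $\ell_f$ with $k\notin f$. Since $C_1$ and $C_2$ do not commute, $m_1\ne m_2$, and so $m_1+m_2=\ell_{34}^\perp$. Similarly $m_2+m_3=\ell_{41}^\perp$. These planes differ, so $m_1,m_2,m_3$ span $V$. By symmetry, any three of the $m_k$ span $V$.

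Lemma 3 shows that $\rho$ is irreducible. Its central punctures are then trivial by Lemma 1(b). ∎

## 4. Four reflections and the Gassner representation

**Lemma 5.** *For $1\le j\le4$, let $C_j=1+v_j\varphi_j\in\mathrm{GL}_3(\mathbb C)$, where $v_j$ is a vector and $\varphi_j$ is a linear form. Suppose that any three of the $\varphi_j$ are independent and that $C_1C_2C_3C_4$ is a scalar $\mu$. Then $\mu$ and the determinants $\lambda_j=\det C_j$ determine the tuple up to conjugation. If $v_1,v_2$ are independent, then $\mu\ne1$.*

*Proof.* Rescale the pairs $(v_j,\varphi_j)$ so that $\varphi_4=\varphi_1+\varphi_2+\varphi_3$. Let $e_1,e_2,e_3$ be the basis dual to $\varphi_1,\varphi_2,\varphi_3$.

For $j=1,2$, the vector $x=e_j-e_{j+1}$ is fixed by the two matrices other than $C_j$ and $C_{j+1}$. Hence $C_{j+1}x=\mu C_j^{-1}x$. Since $C_j^{-1}=1-\lambda_j^{-1}v_j\varphi_j$, this reads

$$v_{j+1}=\frac{\mu}{\lambda_j}\,v_j+(1-\mu)(e_j-e_{j+1}).\tag{4}$$

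For each $i\le3$ we know that $\varphi_i(v_i)=\lambda_i-1$, and (4) then determines $\varphi_i(v_j)$ for all $j\le3$. This determines the matrices of $C_1,C_2,C_3$, and hence that of $C_4$. The last claim also follows from (4). ∎

**Proposition 6.** *A representation $\pi_1S_{0,4}\to\mathrm{PU}(2,1)$ is of Gassner type if and only if it is irreducible and its four peripheral monodromies are reflections.*

*Proof.* We first compute the restriction of the Gassner representation. Put $w_j=\chi(x_j)$. Cocycles satisfy $u(xy)=u(x)+\chi(x)u(y)$. Since $w_0\ne1$, each cohomology class contains a unique cocycle with $u(x_0)=0$. In the coordinates $u_j=u(x_j)$,

$$H^1(\Pi;\mathbb C_\chi)=\{u\in\mathbb C^4:\ u_1+w_1u_2+w_1w_2u_3+w_1w_2w_3u_4=0\}.$$

Any three of the coordinates are independent on this space.

Pushing the puncture $0$ around the puncture $j$ gives the automorphism $Q_j$ of $\Pi$ that fixes $x_0$ and $x_j$ and sends each other $x_k$ to $yx_ky^{-1}$. Here $y=x_jx_0$ for $0<k<j$, and $y=x_0x_j$ for $k>j$. Up to an inner automorphism, this is the inverse of Artin's pure braid generator $A_{0j}$ [Bi]. Setting $x_0=1$ turns it into conjugation by the $j$-th standard generator of $\pi_1S_{0,4}$.

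Let $D_ju=w_0w_j\cdot(u\circ Q_j^{-1})$. From $u(y^{-1}x_ky)=\chi(y)^{-1}\big(u_k+(w_k-1)u(y)\big)$ we obtain

$$(D_ju)_k=\begin{cases}u_k+(w_k-1)u_j,&k<j,\\ w_0w_ju_j,&k=j,\\ u_k+w_0(w_k-1)u_j,&k>j.\end{cases}$$

Thus $D_j$ has the form in Lemma 5, with $\varphi_j=u_j$ and $\det D_j=w_0w_j$. The product $D_1D_2D_3D_4$ is scalar, by the relation in $\pi_1S_{0,4}$. It sends $(-w_1,1,0,0)$ to a vector with first coordinate $-w_0w_1$, so the scalar is $w_0$.

Suppose $\rho$ is of Gassner type. Its peripheral monodromies are non-trivial, so they are reflections with axes $(\ker\varphi_j)^\perp$. Any three of these span $V$, so $\rho$ is irreducible by Lemma 3.

Conversely, suppose $\rho$ is irreducible and its peripheral monodromies are reflections. Lift them to $C_j=1+v_j\varphi_j\in U$. By Lemma 3, the hypotheses of Lemma 5 hold and $v_1,v_2$ are independent, so $\mu\ne1$. Put $w_0=\mu$ and $w_j=\lambda_j/\mu$. These numbers have modulus $1$. Their product is $1$ because $\lambda_1\lambda_2\lambda_3\lambda_4=\mu^3$, so they define a character $\chi$.

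Lemma 5 gives an identification $H^1(\Pi;\mathbb C_\chi)\cong V$ under which $D_j=C_j$ for all $j$. The image of the whole Gassner representation normalizes the image of $\rho$, so it lies in $\mathrm{PU}(2,1)$ by Lemma 1(b). ∎

*Remark.* Solving (4) gives exactly the matrices $\rho_\alpha$ of [BLM], with $z_j=\mu/\lambda_j$ for $j\le4$ and $z_5=\mu^{-1}$. Our condition $\chi(x_0)\ne1$ loses nothing. If those matrices are non-trivial elements of $\mathrm{PU}(2,1)$, their axes $(\ker\varphi_j)^\perp$ are distinct, so $\mu\ne1$ by Lemma 5.

## 5. The one-holed torus

Let $\rho$ be a fixed point of $S_{g,n}$ with $g\ge1$. Choose a one-holed torus $T\subset S_{g,n}$, a base point on $\partial T$, and generators $a,b$ of $\pi_1T$ with boundary loop $[a,b]$. Let $\pi'\subset\pi_1S_{g,n}$ be the image of the fundamental group of the complementary subsurface.

Two Dehn twists in $T$ act on $a,b$ as $\tau_1$ and $\tau_2$, and fix $\pi'$ pointwise. Choose $X,Y\in U$ that realize these twists by conjugation on $\rho$, and choose lifts $A,B\in U$ of $\rho(a),\rho(b)$.

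By Lemma 1(a), $X$ commutes with $A$ and $Y$ commutes with $B$. Also $XBX^{-1}=\alpha BA$ and $YAY^{-1}=\beta AB^{-1}$ for unit scalars $\alpha,\beta$. Replacing $(A,B)$ by $(\alpha A,\beta^{-1}B)$ gives

$$XAX^{-1}=A,\qquad XBX^{-1}=BA,\qquad YAY^{-1}=AB^{-1},\qquad YBY^{-1}=B.\tag{5}$$

**Proposition 7.** *If $A,B,X,Y\in U$ satisfy (5), then one of the following holds.*

(i) *$A=B=1$.*

(ii) *$(A,B)$ is conjugate in $U$ to $(I,J)$.*

(iii) *The group $\langle A,B\rangle$ is irreducible, $X$ is a reflection, $A$ has three distinct eigenvalues, and $A$ does not commute with $BAB^{-1}$.*

*Proof.* Conjugation by $YX$ sends $B$ to $BAB^{-1}$, and conjugation by $XY$ sends $A$ to $B^{-1}$. Thus $A$, $B$, $BA$ and $A^{-1}$ are all conjugate in $U$. It follows that $\det A=1$ and that the eigenvalues of $A$ have the form $1,s,s^{-1}$. If $A$ is scalar, we are in case (i). Assume it is not.

**Step 1: $A$ is not a reflection.** Suppose $A=\alpha+cP_v$. Its inverse has the same axis, so an element conjugating $A$ to $A^{-1}$ sends $v$ to some multiple $\kappa v$. Hence $A^{-1}=\alpha+|\kappa|^2cP_v$.

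If $v$ were isotropic, then $P_v^2=0$, and $AA^{-1}=\alpha^2+\alpha c(1+|\kappa|^2)P_v$ would not be scalar. So $v$ is non-isotropic, $|\kappa|=1$ and $A^2=1$.

Now $A$, $B$ and $BA$ are non-trivial involutions, so they are distinct and commute. Each has eigenvalues $1,-1,-1$ and is determined by its axis. The three axes are therefore distinct and mutually orthogonal. They lie in one $U$-orbit, contradicting (S).

Consequently all eigenspaces of $A$ are lines, and $X=p(A)$ for a polynomial $p$. We compare $X$ with

$$Z:=AX=B^{-1}XB.\tag{6}$$

Neither $X$ nor $Z$ is scalar, since otherwise $X=Z$ and $A=1$.

**Step 2: $s\ne1$.** Otherwise $A=1+N$, where $N$ is a single nilpotent Jordan block. Both $X$ and $Z$ are non-scalar polynomials in $N$ with constant term $p(1)$. For each of them, subtract $p(1)$ and take the last non-zero power. The image of this power is the line $\ell=\ker N$.

By (6), $B$ preserves $\ell$. It therefore preserves $\ell^\perp$, which must be the unique $A$-invariant plane $\ker N^2$. Since $B$ is unipotent, the matrices $B$ and $X/p(1)$ are upper unitriangular in a Jordan basis for $N$. Their commutator $A=B^{-1}XBX^{-1}$ then satisfies $\mathrm{rank}(A-1)\le1$, a contradiction.

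**Step 3: comparing traces.** By (6), $\mathrm{tr}\,AX=\mathrm{tr}\,X$. Since $s\ne1$, this says

$$p(s^{-1})=s\,p(s).$$

As $p(s)\ne0$, we get $s\ne-1$. So $A$ has three distinct eigenvalues $1,s,s^{-1}$, with eigenlines $E_0,E_1,E_2$, and $E_0^\perp=E_1+E_2$. In an eigenbasis, for some $x$,

$$X=p(s)\,\mathrm{diag}(x,1,s),\qquad Z=p(s)\,\mathrm{diag}(x,s,1).$$

By (6), $B$ maps each eigenspace of $Z$ to the eigenspace of $X$ with the same eigenvalue. In particular, $B$ preserves neither $E_1$ nor $E_2$.

*Suppose $BE_0\ne E_0$.* Then $\langle A,B\rangle$ is irreducible. Also $x\in\{1,s\}$, since otherwise $E_0$ would be the eigenspace of both $X$ and $Z$ for the eigenvalue $p(s)x$. So $X$ is a reflection.

If $A$ commuted with $BAB^{-1}$, then $B$ would permute $E_0,E_1,E_2$, necessarily cyclically. Since $E_0$ is orthogonal to the other two lines, all three would be mutually orthogonal, contradicting (S). This is case (iii).

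*Suppose $BE_0=E_0$.* Then $B$ preserves $E_1+E_2$, and so exchanges $E_1$ and $E_2$. Its eigenvalues on this plane have the form $\delta,-\delta$. The eigenvalues of $B$ are $1,s,s^{-1}$, none of which is $-1$. Hence $\{\delta,-\delta\}=\{s,s^{-1}\}$, and we may take $s=i$. Thus $B=1$ on $E_0$ and $B^2=-1$ on $E_1+E_2$.

The three eigenlines are orthogonal. The form has the same sign on $E_1$ and $E_2$, so it is positive on both. Choose $e_1\in E_1$ of norm $1$ and $e_0\in E_0$ of norm $-1$. In the basis

$$e_1,\qquad -iBe_1,\qquad e_0,\tag{7}$$

we have $(A,B)=(I,J)$. This is case (ii). ∎

**Proposition 8.** *The irreducible fixed points of $S_{1,1}$ are exactly the representations of Burau type.*

*Proof.* Let $\rho$ be an irreducible fixed point. By Lemma 1(b), each $\psi\in\mathrm{PMod}(S_{1,2})$ determines a unique $\hat\rho(\psi)\in\mathrm{PU}(2,1)$ with $\rho\circ\psi=\hat\rho(\psi)\,\rho\,\hat\rho(\psi)^{-1}$. By uniqueness, $\hat\rho$ is a homomorphism extending $\rho$.

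By Proposition 7, $\hat\rho(\tau_1)$ is the class of a reflection. The $\tau_j$ are conjugate, so their images lift to conjugate reflections $X_j=1+v_j\varphi_j\in U$. Write $-t$ for their common determinant, so that $|t|=1$ and $X_jv_j=-tv_j$.

The span of $v_1,v_2,v_3$ is invariant under $\hat\rho$, so these vectors form a basis. The reflections $X_1$ and $X_3$ commute and have distinct axes, so $\varphi_1(v_3)=\varphi_3(v_1)=0$.

For $j=1,2$, the braid relation says that $X_jX_{j+1}$ conjugates $X_j$ to $X_{j+1}$. Hence $X_jX_{j+1}v_j\in\mathbb Cv_{j+1}$. The vanishing of the coefficient of $v_j$ gives

$$\varphi_j(v_{j+1})\,\varphi_{j+1}(v_j)=t.$$

Rescale so that $\varphi_1(v_2)=\varphi_2(v_3)=1$. The matrices of the $X_j$ in the basis $v_1,v_2,v_3$ are then exactly (1). So $\rho$ is of Burau type.

Conversely, let $\rho$ be of Burau type. It is a fixed point by the Birman exact sequence. It is non-trivial, because $\tau_3\tau_1^{-1}$ is conjugation by $a$.

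If $\rho$ were reducible, we would be in case (ii). The unique invariant line of $\langle I,J\rangle$ would then be preserved by its normalizer, and hence by the three reflections (1). Their axes are the coordinate lines, and each of these is moved by one of the matrices (1). So the invariant line would be orthogonal to all three axes, which is impossible. ∎

## 6. Proof of the theorem

**Genus zero.** Propositions 4 and 6 show that every fixed point falls under case 1 or case 2, and that case 2 is irreducible. Conversely, case 1 consists of fixed points by Proposition 4, and case 2 by the standard facts in Section 1.

In an irreducible pants-like representation the central punctures are trivial, so at most three punctures are non-trivial. There are exactly three, since otherwise the image would be cyclic.

**Positive genus: necessity.** Keep the notation of Section 5. In case (i) of Proposition 7, $\rho$ kills a non-separating simple loop. It therefore kills all of them, and is trivial.

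Assume now that (ii) or (iii) holds. Then $\rho(a)$ and $\rho(b)$ do not commute. Nor do $X$ and $Y$, because $XY$ conjugates $A$ to $B^{-1}$ while $YX$ conjugates it to $AB^{-1}$. Both $X$ and $Y$ commute with all lifts of $\rho(\pi')$. Lemma 2(b) gives:

$$\text{the non-trivial elements of }\rho(\pi')\text{ lift to reflections with a common axis.}\tag{8}$$

In particular, $\rho(\pi')$ is abelian. If $g\ge2$, the complement of $T$ contains another one-holed torus, so $\rho(\pi')$ contains a conjugate of the non-abelian group $\rho(\pi_1T)$. Hence $g=1$. Since $\rho([a,b])\ne1$, at least one puncture is non-trivial.

Write the relation as

$$a\cdot(ba^{-1}b^{-1})\cdot c_1\cdots c_n=1,\qquad c_j\in\pi'.$$

These $n+2$ factors are standard generators for the sphere obtained by cutting along $a$.

*Case (iii).* The restriction of $\rho$ to this sphere is a fixed point. Since $A$ is neither scalar nor a reflection, the restriction is pants-like by Proposition 4. Its first two monodromies do not commute. Hence all but at most one of the $\rho(c_j)$ commute with $A$.

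Any such $\rho(c_j)$ also commutes with $Y$, and therefore with $B^{-1}=A^{-1}YAY^{-1}$. It is trivial by Lemma 1(b). So exactly one puncture is non-trivial. Filling the others gives $\rho|_{\pi_1T}$, which is of Burau type by Proposition 8. This is case 3 of the theorem.

*Case (ii).* Take $(A,B)=(I,J)$. The elements $X,Y$ normalize $\langle I,J\rangle$, so they commute with its unique involution $I^2$, which is a reflection. By Lemma 2(b), the axis in (8) is that of $I^2$. Thus each $\rho(c_j)$ lifts to some $\mathrm{diag}(\zeta,\zeta,1)$.

The loop $ac_j$ is freely homotopic to a non-separating simple closed curve. So $\mathrm{diag}(i\zeta,-i\zeta,1)$ is conjugate in $U$ to $\lambda I$ for some scalar $\lambda$. Comparing eigenvalues on negative eigenvectors gives $\lambda=1$, and determinants then give $\zeta^2=1$. Thus $\rho$ is quaternionic.

**Positive genus: sufficiency.** Case 5 is clear. Case 3 consists of irreducible fixed points by Proposition 8.

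Let $\rho$ be quaternionic, with image $H=\langle I,J\rangle$, which is reducible. Let $\psi$ be an automorphism representing a pure mapping class. Each $\rho(c_j)$ is central in $H$, so $\rho\psi(c_j)=\rho(c_j)$. Since $\rho\psi$ is onto $H$, the elements $A'=\rho\psi(a)$ and $B'=\rho\psi(b)$ of $H$ do not commute.

On the plane of the first two coordinates, $A'$ and $B'$ therefore anticommute and have square $-1$. The change of basis (7) takes $(A',B')$ to $(I,J)$, and it commutes with $I^2$. Hence $\rho\psi$ is conjugate to $\rho$. ∎
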